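\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\gs}{g_{\mathrm{AS}}}
\newcommand{\gp}{g_{\mathrm{APPT}}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\proofname}{\normalfont\bfseries Proof}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{The Maximum Purity of Absolutely Separable States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A state on $\C^m\otimes\C^n$, $m\le n$, is absolutely separable (absolutely PPT) if every state with the same eigenvalues is separable (has positive partial transpose). We prove that the largest purity in either class is
$1/(mn-4-\max\{4,n/m\}+o(1))$ when $m\to\infty$ and $n=o(m^2)$. For $m\ge10$ and $n\ge 10m$ we show that the two maxima are equal and determine them exactly. The proofs combine spectral inequalities, averages over random product vectors, and a count of triangles.
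\end{abstract}

\section{Introduction}

\subsection{Absolutely Separable States}

Let $2\le m\le n$ and $d=mn$. A matrix on $\C^m\otimes\C^n$ is \emph{separable} if it is a sum of tensor products of positive semidefinite matrices. A state $\rho$ is \emph{absolutely separable} (AS) if all its unitary conjugates are separable \cite{KZ}, and \emph{absolutely PPT} (APPT) if they all have positive semidefinite partial transpose. Every AS state is APPT. The converse holds for $m=2$ \cite{Jo} and is open in general.

We ask how large the \emph{purity} $\Tr\rho^2$ of such a state can be. For example, every state of purity at most $1/(d-1)$ is AS \cite{GB}. So are the states whose spectrum is proportional to
\begin{equation}\label{cand}
(3,1,\dots,1)\qquad\text{or}\qquad(m+1,\dots,m+1,m-1,\dots,m-1)
\end{equation}
(see \cite{VT} and \cite{Ko}). The first has purity about $1/(d-4)$. The second, with the best multiplicities, has purity about $1/(d-n/m)$. In the other direction, the upper bounds stated for all dimensions have been roughly $C/d$, with $C=9$ \cite{FMJ}, $C=3$ \cite{JLNR}, $C=2$ \cite{Ko}, and $C=4/3$ \cite{T1}.

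The maximum was found for $m=2$ by Song and Chen \cite{SC} and for $m=3$ by Tran \cite{T2}. Ahiable, Kothakonda, and Winter \cite{AKW} conjectured that for $n>2$ it is always attained at one of the spectra \eqref{cand}. Tran disproved this for APPT states \cite{T3} and then determined the dimensions in which the conjecture holds \cite{T4}. It holds for $m\le 9$, but for $m\ge42$ it fails in the whole range
\[
m\le n\le \frac{m(m-2)(m+4)}{4(m-3)} .
\]
Where it fails, the value of the maximum is left open in \cite{T4}. The counterexamples there are shown to be APPT, and a lower bound for AS states requires in addition a proof of separability.

We have three aims: (1) to prove an upper bound in all dimensions; (2) to find the exact maximum when $n$ exceeds a constant multiple of $m$; and (3) to show that in the remaining range, which includes square systems, AS states attain the upper bound asymptotically.

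\subsection{The Maximum Purity Problem}

We call a nonzero vector $\la\in\R_{\ge0}^d$ AS or APPT if it is proportional to the spectrum of such a state. Writing $|\cdot|$ for the Euclidean norm and $\one$ for a vector of ones, set
\begin{equation}\label{gdef}
g(\la):=d-\frac{(\sum_k\la_k)^2}{\sum_k\la_k^2}=\min_{c\in\R}|c\la-\one|^2 .
\end{equation}
The purity of the state is $1/(d-g(\la))$. The problem is thus to compute the maxima $\gs\le\gp$ of $g$ over the two classes. Throughout, $\nu=n/m$.

In Section 2 we prove that $\gp\le4+\max\{4,\nu\}$. We then solve the problem exactly when $m\ge10$ and $\nu\ge10$, and also when $\nu\ge4+\varepsilon$ and $m$ is large. In Section 3 we show that both maxima equal $4+\max\{4,\nu\}+o(1)$ whenever $m\to\infty$ and $n=o(m^2)$. For square systems the answer is therefore $8+o(1)$, twice the conjectured value. First we recall the two criteria that the proofs use.

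\subsection{Spectra and Witnesses}

We write a matrix on $\C^m\otimes\C^n$ as an $m\times m$ array $X=(X_{ij})$ of $n\times n$ blocks. Its partial transpose is $X^\Gamma=(X_{ji})$, and its partial traces are $X_A=(\Tr X_{ij})$ and $X_B=\sum_iX_{ii}$. The operator norm is $\|\cdot\|$ and the trace norm is $\|\cdot\|_1$.

A Hermitian matrix $W$ is \emph{block positive} if $\langle u\otimes v,W(u\otimes v)\rangle\ge0$ for all $u,v$. Then $W^\Gamma$ is block positive too. A Hermitian matrix $X$ is separable if and only if $\Tr XW\ge0$ for all block positive $W$ \cite{HHH}.

If $\varphi$ has Schmidt coefficients $x_1,\dots,x_m\ge0$, then the vector $w(x)\in\R^d$ of eigenvalues of $(\varphi\varphi^*)^\Gamma$ consists of
\begin{equation}\label{ptspec}
x_i^2\quad(1\le i\le m),\qquad \pm x_ix_j\quad(1\le i<j\le m),
\end{equation}
and zeros. Hildebrand's criterion \cite{Hi} says that $\la$ is APPT if and only if
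\begin{equation}\label{hild}
\sum_{k=1}^d w_k(x)\la_{\pi(k)}\ge0\qquad\text{for all }x\in\R^m_{\ge0}\text{ and all }\pi\in S_d .
\end{equation}
Sort $\la$ so that $\la_1\ge\dots\ge\la_d$, and put $p=\binom m2$ and $q=\binom{m+1}2$. As in \cite{T4}, the first $p$ entries form the \emph{head}, the last $q$ the \emph{tail}, and the others the \emph{middle}. For each $x$, the smallest of the $d!$ sums in \eqref{hild} pairs the head with the terms $-x_ix_j$ and the tail with the terms $x_i^2$ and $x_ix_j$. So a middle entry may be moved anywhere in $[\la_{d-q+1},\la_p]$ without affecting the APPT property.

\section{The Maximum Purity when $n\ge10m$}

\subsection{An Upper Bound}

\begin{theorem}\label{upper}
For all $2\le m\le n$ we have $\gp\le4+\max\{4,\nu\}$.
\end{theorem}

\begin{proof}
Let $\la$ be APPT and sorted. We use the normalization and the triangular array of \cite[Section 3]{T4}. By \eqref{hild} with $x=\one$, the tail sum is at least the head sum, so $\la_{d-q+1}>0$. Scale $\la$ so that
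\[
\la_p=1+t,\qquad \la_{d-q+1}=1-t,\qquad t\ge0,
\]
and put $\theta=mt$. Write
\[
\la_k=1+t+a_k\quad(k\le p),\qquad \la_{d+1-k}=1-t-b_k\quad(k\le q).
\]
Both $(a_k)$ and $(b_k)$ are nonnegative and nonincreasing. Enter $a_1,a_2,\dots$ row by row, from left to right, in the positions $(i,j)$ with $i<j$. Enter $b_1,b_2,\dots$ in the same way in the positions with $i\le j$. Let $c_{ij}$ be half the total entered at $(i,j)$. For this assignment, \eqref{hild} reads
\begin{equation}\label{quad}
t\Bigl(\sum_i x_i\Bigr)^2+2\sum_{i\le j}c_{ij}x_ix_j\le|x|^2\qquad(x\in\R^m_{\ge0}).
\end{equation}
In particular, $\theta\le1$.

Let $f_i$ be the sum and $\mu_i$ the largest entry of row $i$ of the array, and put
\[
F=\sum_if_i,\qquad Q_1=\sum_jc_{1j}^2,\qquad Q_2=\sum_{2\le i\le j}c_{ij}^2\le\sum_{j\ge2}\mu_jf_j .
\]
Since $\sum a_k+\sum b_k=2F$ and $\sum a_k^2+\sum b_k^2\le4Q_1+4Q_2$,
\begin{equation}\label{dist}
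|\la-\one|^2\le dt^2+4Q_1+4Q_2+4tF .
\end{equation}
Every off-diagonal entry above row $j$ is at least $\mu_j$. Hence $f_{j-1}\ge(m-j+1)\mu_j\ge f_j$, and
\begin{equation}\label{rows}
f_{j-1}^2\ge(m-j+1)\mu_jf_j\qquad(2\le j\le m).
\end{equation}

We test \eqref{quad} on two vectors. The vector $x=(1,c_{12},\dots,c_{1m})$ gives $2c_{11}+\sum_{j>1}c_{1j}^2\le1-t$, and so
\begin{equation}\label{first}
Q_1\le1-t .
\end{equation}
For the vector $x_i=1+f_i$ we have $|x|^2=m+2F+\sum f_i^2$ and
\[
\sum_{i\le j}c_{ij}x_ix_j\ge\sum_{i\le j}c_{ij}(1+f_i+f_j)\ge F+\sum_if_i^2+\sum_j(j-1)\mu_jf_j .
\]
Thus \eqref{quad} and \eqref{rows} give
\[
m\ge t(m+F)^2+\sum_if_i^2+2\sum_j(j-1)\mu_jf_j\ge m\theta+2mtF+mQ_2 .
\]
So $Q_2+tF\le1-\theta$. As $dt^2=\nu\theta^2$, we conclude from \eqref{gdef} and \eqref{dist} that
\begin{equation}\label{crude}
g(\la)\le|\la-\one|^2\le\nu\theta^2+8-4\theta .
\end{equation}
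The right side is convex in $\theta$, and equals $8$ at $\theta=0$ and $4+\nu$ at $\theta=1$.
\end{proof}

\subsection{A Family of Absolutely Separable Spectra}

For $0\le\alpha<1$ and $1\le k\le d$, define
\[
\tau=\tau(\alpha):=\Bigl(m+\frac{2\alpha}{1-\alpha}\Bigr)^{-1},\qquad
\Lambda(\alpha,k):=\bigl(1+\tau+2\alpha,\ \underbrace{1+\tau,\dots,1+\tau}_{k-1},\ \underbrace{1-\tau,\dots,1-\tau}_{d-k}\bigr).
\]
These spectra interpolate between the two in \eqref{cand}, and Tran \cite{T4} showed that they are APPT. The next theorem shows that they are AS. Its case $\alpha=0$ is the eigenvalue ratio criterion of \cite{Ko}.

\begin{theorem}\label{three}
If $X$ is Hermitian with $\|X\|\le\tau(\alpha)$ and $\psi$ is a unit vector, then $I+X+2\alpha\psi\psi^*$ is separable.
\end{theorem}

The point is to bound the effects of $X$ and $\psi$ on a block positive matrix in terms of the same vector $y$. Part (a) of the following lemma is standard. Part (b) sharpens the bound $W\ge-y_1^2I$ of vom Ende and Cichy \cite{EC}, using a weighted form of the phase averaging in \cite{VT}.

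\begin{lemma}\label{wit}
Let $W$ be block positive with $W_A=\operatorname{diag}(y_1^2,\dots,y_m^2)$, where $y_1\ge\dots\ge y_m\ge0$. Then
\[
\text{\rm(a)}\quad\|W_{ij}\|_1\le y_iy_j\ \text{ for all }i,j,\qquad\qquad\text{\rm(b)}\quad W\ge-y_1y_2I .
\]
\end{lemma}

\begin{proof}
(a) For each $v\in\C^n$ the matrix $(\langle v,W_{ij}v\rangle)_{i,j}$ is positive semidefinite, so
\[
|\langle v,W_{ij}v\rangle|\le\langle v,W_{ii}v\rangle^{1/2}\langle v,W_{jj}v\rangle^{1/2}.
\]
Sum over an orthonormal eigenbasis of a unitary $T$ and apply Cauchy--Schwarz. This gives $|\Tr TW_{ij}|\le y_iy_j$ for every unitary $T$.

(b) By continuity we may assume $y_m>0$. Let $Y=\operatorname{diag}(y)\otimes I$ and $r=y_2/y_1\le1$. The matrix $\widetilde W=Y^{-1}WY^{-1}$ is block positive and $\widetilde W_A=I$. Consider a vector with Schmidt decomposition $\xi=\sum_is_i\,u_i\otimes v_i$, where $s_1\ge\dots\ge s_m>0$. Put $h_1=rs_1^2$ and $h_i=s_i^2$ for $i\ge2$. With $\omega_1,\dots,\omega_m$ independent and uniform on the unit circle, the product vector
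\[
\zeta=\Bigl(\sum_i\omega_ih_i^{1/2}u_i\Bigr)\otimes\Bigl(\sum_j\bar\omega_js_jh_j^{-1/2}v_j\Bigr)
\]
satisfies
\[
\E\,\zeta\zeta^*=\xi\xi^*+\sum_{i\ne j}\frac{h_is_j^2}{h_j}\,u_iu_i^*\otimes v_jv_j^* .
\]
The coefficient in the last sum is $rs_1^2$ if $i=1$ and at most $s_i^2/r$ if $i\ge2$. For fixed $i$, the numbers $\langle u_i\otimes v_j,\widetilde W(u_i\otimes v_j)\rangle$ are nonnegative with sum at most $1$. Since $\E\langle\zeta,\widetilde W\zeta\rangle\ge0$,
\[
\langle\xi,\widetilde W\xi\rangle\ge-rs_1^2-r^{-1}\sum_{i\ge2}s_i^2=-r^{-1}|\xi|^2+(r^{-1}-r)s_1^2 .
\]
The first block of $\xi$ in the standard basis has norm at most $s_1$, and the vectors $\xi$ considered are dense. Hence $\widetilde W\ge-\operatorname{diag}(r,r^{-1},\dots,r^{-1})\otimes I$. Multiply by $Y$ on both sides, and note that $ry_1^2=y_1y_2$ and $y_j^2/r\le y_1y_2$ for $j\ge2$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{three}]
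Let $W$ be block positive. After a unitary change of basis in $\C^m$, it is as in Lemma \ref{wit}. Then
\begin{align*}
\Tr W(I+X+2\alpha\psi\psi^*)&\ge|y|^2-\tau\Bigl(\sum_iy_i\Bigr)^2-2\alpha y_1y_2\\
&\ge(1-\alpha)(y_1^2+y_2^2)+\sum_{i\ge3}y_i^2-\tau\Bigl(\sum_iy_i\Bigr)^2 .
\end{align*}
This is nonnegative by Cauchy--Schwarz, because $2/(1-\alpha)+m-2=1/\tau$.
\end{proof}

To estimate the purity in this family, put
\[
U(\alpha):=|\Lambda(\alpha,k)-\one|^2=d\tau^2+4\alpha^2+4\alpha\tau ,
\]
which does not depend on $k$. Let $g_*$ be either $\gs$ or $\gp$, and put $D=d-g_*\ge1$ and $V(\la)=\sum\la_k-D$. We complete a square, as in \cite[Section 2.3]{T4}. Each $\la$ in the corresponding class satisfies $\sum\la_k^2\le(\sum\la_k)^2/D$, which is the same as
\begin{equation}\label{square}
|\la-\one|^2\le g_*+V(\la)^2/D .
\end{equation}
Equality holds for the maximizers.

\begin{lemma}\label{round}
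If $m\ge10$, $n\ge26$, and $\tau(\alpha)\ge1/(2m)$, then $U(\alpha)\le g_*+1/(m^2D)$.
\end{lemma}

\begin{proof}
The number $V(\Lambda(\alpha,k))=g_*+2\alpha+(2k-d)\tau$ is positive for $k=d$. For $k=1$, Theorem \ref{upper} shows that it is at most $10+\nu-(d-2)/(2m)<0$. So for some $k$ its absolute value is at most $\tau\le1/m$. Apply Theorem \ref{three} and \eqref{square}.
\end{proof}

If moreover $n\le m^2$, take $\alpha=1-\sqrt n/m$. Then $1/\tau\le m(1+2/\sqrt n)$, so $d\tau^2\ge\nu-4\sqrt n/m$, while $4\alpha^2\ge4-8\sqrt n/m$. Therefore
\begin{equation}\label{low}
\gs\ge4+\nu-13\sqrt n/m\qquad(m\ge10,\ 26\le n\le m^2).
\end{equation}

\subsection{The Main Theorem}

\begin{theorem}\label{main}
Let $m\ge10$ and $n\ge10m$. Then every APPT spectrum of maximum purity is, up to order and scaling, one of the $\Lambda(\alpha,k)$. Consequently the maximum purity is the same for AS and APPT states, and equals
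\[
\max_{0\le\alpha<1,\ 1\le k\le d}\ \frac{(1+\tau+2\alpha)^2+(k-1)(1+\tau)^2+(d-k)(1-\tau)^2}{\bigl(d+(2k-d)\tau+2\alpha\bigr)^2},
\]
where $\tau=\tau(\alpha)$. For each $\varepsilon>0$ the same holds when $n\ge(4+\varepsilon)m$ and $m\ge m_0(\varepsilon)$.
\end{theorem}

\begin{proof}
Take $g_*=\gp$, let $\la$ be a maximizer, and keep the notation of the proof of Theorem \ref{upper}. In both cases we may assume $m\ge10$ and $\nu\ge4$, so $D\ge mn-2\nu\ge39m$. The function $\sum v_k^2-(\sum v_k)^2/D$ is strictly convex in each coordinate, is nonpositive on APPT vectors, and vanishes at $\la$. Hence each middle entry of $\la$ is $1+t$ or $1-t$.

We first show that
\begin{equation}\label{theta}
\theta\ge2/3\qquad\text{and}\qquad\nu\theta^3\ge3 .
\end{equation}
Suppose $\nu\ge10$. Lemma \ref{round} with $\alpha=0$ gives $g_*\ge\nu-0.01$. Then \eqref{crude} gives $10(1-\theta^2)\le8.01-4\theta$. This forces $\theta>0.68$, which suffices. If $4+\varepsilon\le\nu\le10$, then \eqref{crude} and \eqref{low} give
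\[
\varepsilon(1-\theta)\le(1-\theta)\bigl(\nu(1+\theta)-4\bigr)\le13\sqrt{10/m},
\]
and \eqref{theta} follows for large $m$.

Next we choose a value of $\alpha$ to compare with. Let $M=\max\{c_{11},c_{12}\}$ be the largest entry of the array. Put $\alpha=0$ if $M\le1/m$, and $\alpha=\sqrt{Q_1}$ otherwise. Then $\alpha\le F$, and $\alpha<1$ by \eqref{first}. Let
\[
\tau=\tau(\alpha),\qquad\delta=1/t-1/\tau .
\]
We claim that
\begin{equation}\label{stab1}
F-M\le2(F-\alpha)\le\delta,\qquad\sum_kb_k\le4m\delta,
\end{equation}
and
\begin{equation}\label{stab2}
|\la-\one|^2\le dt^2+4\alpha^2+4\alpha t+\frac{16\delta}{3m} .
\end{equation}
Since $t(\sum x_i)^2\ge2\sum x_i-1/t$, inequality \eqref{quad} implies
\begin{equation}\label{lin}
1/t\ge m-|x-\one|^2+2\sum_{i\le j}c_{ij}x_ix_j\qquad(x\in\R^m_{\ge0}).
\end{equation}
If $M\le1/m$, then $x=\one$ gives $\delta\ge2F$, and \eqref{stab1} follows. Also $Q_1+Q_2\le F/m$, so \eqref{dist} gives $|\la-\one|^2\le dt^2+8F/m$, which implies \eqref{stab2}.

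Now let $M>1/m$. Put $\beta=c_{11}\le\alpha$ and $e=f_1-\alpha\ge0$, and take
\[
x_1=s:=\frac1{1-\alpha}+e,\qquad x_j=1+sc_{1j}+f_j\quad(j\ge2).
\]
The first row of the array, together with the term $-|x-\one|^2$, contributes to \eqref{lin} the amount
\[
\bigl[s^2\alpha^2-(s-1)^2+2sf_1\bigr]+s\beta(2s-2-s\beta)-\sum_{j\ge2}f_j^2 .
\]
The bracket equals $2\alpha/(1-\alpha)-(1-\alpha^2)e^2+2se$, which is at least $2\alpha/(1-\alpha)+2e+e^2$. The second term is at least $\alpha\beta$, because $s-1\ge s\alpha$. For $2\le i\le j$ we have $x_ix_j\ge1+f_i+f_j+2\mu_i$, so the other rows contribute at least
\[
2(F-f_1)+2\sum_{j\ge2}f_j^2+2\sum_{j\ge2}(j-2)\mu_jf_j+4\sum_{j\ge2}\mu_jf_j .
\]
Altogether,
\[
\delta\ge2(F-\alpha)+\alpha\beta+e^2+\sum_{j\ge2}\bigl(f_j^2+2j\mu_jf_j\bigr).
\]
For $j\ge3$, \eqref{rows} gives $f_{j-1}^2+2j\mu_jf_j\ge m\mu_jf_j$. To treat $j=2$, note that $e$ is the difference of the $\ell_1$ and $\ell_2$ norms of the first row, and so is nondecreasing in each entry of that row. Hence $e\ge(m-1-\sqrt{m-1})\mu_2$. As $f_2\le(m-1)\mu_2$,
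\[
e^2+4\mu_2f_2\ge\bigl(m-2\sqrt{m-1}+4\bigr)\mu_2f_2\ge\tfrac34m\mu_2f_2 .
\]
We obtain
\begin{equation}\label{delta}
\delta\ge2(F-\alpha)+\alpha\beta+\tfrac34mQ_2 .
\end{equation}
With \eqref{dist} and $t\le1/m$, this proves \eqref{stab2}. From $\alpha^2\le MF$ we get $2\alpha\le M+F$, which completes the first part of \eqref{stab1}. Finally, $b_2\le b_1=2\beta$, and the other $b_k$ lie outside the positions $(1,1)$ and $(1,2)$. Since $\alpha\ge M>1/m$,
\[
\sum_kb_k\le4\beta+2(F-M)\le4m\alpha\beta+4(F-\alpha)\le4m\delta .
\]
This proves the claim. In particular $\delta\ge0$, that is, $\tau\ge t$.

Let $\Delta=U(\alpha)-|\la-\one|^2$. Since $\tau-t=t\tau\delta$, inequality \eqref{theta} gives
\[
d(\tau^2-t^2)\ge2dt(\tau-t)\ge2dt^3\delta\ge6\delta/m .
\]
So by \eqref{stab2},
\begin{equation}\label{gain}
\Delta\ge\tfrac29\,dt(\tau-t)\ge\frac{2\delta}{3m}\ge0 .
\end{equation}

It remains to show that the correction term in \eqref{square} cannot make up for a positive $\Delta$. Equality holds in \eqref{square} for $\la$, so Lemma \ref{round} gives
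\begin{equation}\label{small}
D\Delta+V(\la)^2\le1/m^2 .
\end{equation}
Let $k$ be the number of entries of $\la$ that exceed $1$, and let $\la'=\Lambda(\alpha,k)$. The entries of $\la$ sum to $d+(2k-d)t+2F-2\sum b_j$. By \eqref{stab1}, \eqref{gain}, and $t\ge2/(3m)$,
\[
|V(\la')-V(\la)|\le d(\tau-t)+(1+8m)\delta\le\bigl(\tfrac{27}4m+\tfrac32m+12m^2\bigr)\Delta\le13m^2\Delta .
\]
Applying \eqref{square} to $\la'$ and then using \eqref{small}, we find
\[
D\Delta\le V(\la')^2-V(\la)^2\le13m^2\Delta\Bigl(\frac2m+\frac{13}D\Bigr)\le31m\Delta .
\]
Since $D\ge39m$, we have $\Delta=0$, and so $\delta=0$. Now \eqref{stab1} says that all $b_j$ vanish and that $F=M=\alpha$. Thus $a_1=2\alpha$, the other $a_j$ vanish, and $t=\tau$. So $\la=\la'$, which is AS by Theorem \ref{three}.
\end{proof}

\subsection{Applications}

\noindent{\bf Example 1.}
Let $m\ge10$ and $n\ge10m$, and put $\sigma=\sup_\alpha U(\alpha)$. Theorem \ref{main} and \eqref{gdef} give $\gp\le\sigma$. If $\tau(\alpha)<1/(2m)$, then $U(\alpha)\le\nu/4+4.2<\nu=U(0)$, so such $\alpha$ do not affect $\sigma$. Lemma \ref{round} now yields
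\[
\sigma-\frac1{39m^3}\le\gs=\gp\le\sigma .
\]
To this accuracy the problem is the maximization of one rational function of $\alpha$.

\medskip\noindent{\bf Example 2.}
Take $m=10$, $n=40$, $\alpha=2/3$, and $k=163$. Then $42\,\Lambda(\alpha,k)$ has one entry $101$, $162$ entries $45$, and $237$ entries $39$. By Theorem \ref{three} it is AS. Its purity is
\[
\frac{698728}{16634^2}>\frac1{396},
\]
whereas the best purity in \eqref{cand} is $1/396$. So the formula conjectured in \cite{AKW} fails for AS states as well.

\section{The General Case}

\subsection{An Asymptotic Version of the Main Theorem}

When $\nu<4$ the bound \eqref{crude} is largest at $\theta=0$. To approach it we need $Q_1$ and $Q_2$ both to be close to $1$. One large eigenvalue takes care of $Q_1$. For $Q_2$ we use many small perturbations whose ranks have widely different sizes.

\begin{theorem}\label{general}
As $m\to\infty$, we have $\gs\ge8-o(1)$ uniformly in $n\ge m$. Consequently, if $n=o(m^2)$, then both $\gs$ and $\gp$ equal
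\[
4+\max\{4,\nu\}+o(1).
\]
\end{theorem}

The proof rests on two lemmas. The first constructs the eigenvalues. For $x\in\R^m_{\ge0}$, let $\hat x_1\ge\dots\ge\hat x_p$ be the products $x_ix_j$, $i<j$, in sorted order.

\begin{lemma}\label{seq}
For each $0<\varepsilon<1/4$ there is a constant $K$ with the following property. For all large $m$ there are numbers $K/m\ge a_1\ge\dots\ge a_p\ge0$, at most $\varepsilon m^2$ of them nonzero, such that
\[
\sum_ka_k^2\ge4-\varepsilon\qquad\text{and}\qquad\sum_ka_k\hat x_k\le1\quad\text{for all unit vectors }x\in\R^m_{\ge0}.
\]
\end{lemma}

\begin{proof}
Let $S$ be a large integer depending only on $\varepsilon$. Put $\ell=2\log S$ and $\gamma=\sqrt{4-\varepsilon}$, and for $1\le s\le S$ put
\[
u_s=7\ell\cdot5^s,\qquad R_s=m^2\exp(-u_s),\qquad r_s=\lceil R_s\rceil .
\]
For large $m$ we have $r_s\le(1+1/S)R_s\le\varepsilon m^2\le p$. Define
\[
a_k=\gamma\sum_{s:\ r_s\ge k}(SR_s)^{-1/2}.
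\]
Then $\sum a_k^2\ge\gamma^2\sum_sr_s/(SR_s)\ge\gamma^2$, and $ma_1$ is bounded in terms of $S$. Only the last inequality of the lemma remains.

Let $\xi,\xi'$ be independent random variables, each obtained by choosing $i$ with probability $x_i^2$ and returning $\log(mx_i^2)$. Let $w_s$ be the probability that $\xi+\xi'$ lies in $J_s=[u_s-\ell,u_s+\ell]$. These intervals are disjoint, so $\sum w_s\le1$.

Fix $s$, and split the numbers $\hat x_1,\dots,\hat x_{r_s}$ according to the size of $\hat x_k\sqrt{R_s}$. Those for which it is below $1/S$ have sum at most $2\sqrt{R_s}/S$. Those for which it is above $S$ satisfy $\hat x_k\le\hat x_k^2\sqrt{R_s}/S$, and so have sum at most $\sqrt{R_s}/S$. The others come from pairs $i<j$ with $\log(m^2x_i^2x_j^2)\in J_s$. Their squares sum to at most $w_s/2$, so their sum is at most $\sqrt{r_sw_s/2}$. It follows that
\begin{equation}\label{overlap}
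\sum_ka_k\hat x_k\le\frac\gamma{\sqrt S}\sum_{s=1}^S\Bigl(\frac4S+\sqrt{\frac{w_s}2}\Bigr).
\end{equation}
Call $s$ \emph{light} if $w_s\le S^{-1/2}$, and let $w$ be the sum of the light $w_s$. At most $\sqrt S$ indices are not light. By Cauchy--Schwarz on each kind of index, the right side of \eqref{overlap} is at most
\[
\gamma\bigl(4S^{-1/2}+S^{-1/4}+\sqrt{w/2}\,\bigr).
\]
Since $\gamma<2$, it suffices to show that $w\le\frac12+3S^{-1/2}$.

Take three independent copies $\xi_1,\xi_2,\xi_3$ of $\xi$. Let $\chi_{ij}$ indicate that $\xi_i+\xi_j\in J_s$ for some light $s$, which we call the label of the edge $ij$. We have
$\chi_{12}\chi_{13}\chi_{23}\ge\chi_{23}(\chi_{12}+\chi_{13}-1)$, and $\E\chi_{12}\chi_{23}\ge w^2$ by Jensen's inequality. This gives Goodman's bound \cite{Go},
\[
\E\,\chi_{12}\chi_{13}\chi_{23}\ge w(2w-1).
\]

On the other hand, suppose that all three edges are present. Either their labels coincide, or one label differs from both of the others. So, at the cost of a factor $3$ in probability, we may assume that the labels $a,b,c$ of the edges $12,13,23$ satisfy $a=b=c$ or $c\notin\{a,b\}$. Now
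\[
\bigl|2\xi_1-7\ell\,(5^a+5^b-5^c)\bigr|\le3\ell,
\]
so $\xi_1$ determines the integer $5^a+5^b-5^c$. This integer has a unique expansion in base $5$ with digits $-2,\dots,2$. The label $c$ is the position of its negative digit or, if there is none, of its only nonzero digit. Thus $\xi_1$ determines the light index $c$. Given $\xi_1$, the event $\xi_2+\xi_3\in J_c$ has probability at most $S^{-1/2}$. Hence $w(2w-1)\le3S^{-1/2}$, and so $w\le\frac12+3S^{-1/2}$.
\end{proof}

The second lemma passes from the partial transpose to all block positive matrices.

\begin{lemma}\label{gauss}
Let $X$ be Hermitian with $\|X\|\le K/m$ and $\|X^\Gamma\|\le1$. Then every block positive $W$ satisfies
\[
|\Tr XW|\le\Bigl(1+\frac{3K^2+K^4}m\Bigr)\Tr W .
\]
\end{lemma}

\begin{proof}
For Hermitian $Z$, let $N(Z)$ be the supremum of $|\Tr ZW|$ over block positive $W$ of trace $1$. Then $N(Z^\Gamma)=N(Z)$. Lemma \ref{wit}(a) gives $\|W\|_1\le m\Tr W$, so $N(Z)\le m\|Z\|$.

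Let $z_1,\dots,z_m$ be independent standard complex Gaussians. For $W$ as above put
\[
W(z)=\sum_{i,j}\bar z_iz_jW_{ij}\ge0,\qquad Z(z)=\sum_{i,j}(\bar z_iz_j-\delta_{ij})Z_{ij}.
\]
The matrix $Z(z)$ is Hermitian. Wick's formula gives $\E\Tr W(z)=1$, $\E\Tr W(z)Z(z)=\Tr WZ$, and
\begin{align*}
\E\Tr W(z)Z(z)^2&=\sum_{i,j,k}\Tr\bigl(W_{kk}Z_{ij}Z_{ji}+W_{ki}Z_{ij}Z_{jk}+W_{ki}Z_{jk}Z_{ij}\bigr)\\
&=\Tr W_B(Z^2)_B+\Tr WZ^2+\Tr W^\Gamma(Z^\Gamma)^2 .
\end{align*}
Since $W_B\ge0$ has trace $1$, Cauchy--Schwarz yields
\begin{equation}\label{rec}
N(Z)^2\le\|(Z^2)_B\|+N(Z^2)+N\bigl((Z^\Gamma)^2\bigr).
\end{equation}

We also need that $-I\otimes Z_B\le Z^\Gamma\le I\otimes Z_B$ whenever $Z\ge0$. It is enough to check this for $Z=\xi\xi^*$. In terms of the blocks of $\xi$ and of a test vector $\zeta$, it is then the inequality
$|\sum_{i,j}\langle\zeta_i,\xi_j\rangle\langle\xi_i,\zeta_j\rangle|\le\sum_{i,j}|\langle\zeta_i,\xi_j\rangle|^2$.

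Put $\eta=K^2/m$. Both $\|(X^2)_B\|$ and $N(X^2)$ are at most $m\|X\|^2\le\eta$. For $j\ge1$ let $Z_j=(X^\Gamma)^{2^j}$. Then $0\le Z_j\le Z_1\le I$ and $(Z_1)_B=(X^2)_B$. Hence $\|Z_j^\Gamma\|\le\|(Z_j)_B\|\le\eta$ for all $j$, and \eqref{rec} gives
\[
N(Z_j)^2\le\eta+N(Z_{j+1})+m\eta^2 .
\]
The finite number $L=\sup_jN(Z_j)$ therefore satisfies $L^2\le L+\eta+m\eta^2$, so $L\le1+\eta+m\eta^2$. One more application of \eqref{rec} gives $N(X)^2\le2\eta+L\le1+(3K^2+K^4)/m$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{general}]
Fix $0<\varepsilon<1/4$ and take $K$ and $(a_k)$ from Lemma \ref{seq}. Implied constants below depend only on $\varepsilon$. Let $X\ge0$ be any matrix with eigenvalues $a_1,\dots,a_p,0,\dots,0$, and let $\psi$ be any unit vector. We show that for large $m$ the matrix
\[
I+T,\qquad T=(1-\varepsilon)(X+2\psi\psi^*),
\]
is separable. As this family of matrices is closed under unitary conjugation, their spectra are then AS.

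For a unit vector $\varphi$, \eqref{ptspec} gives $(\varphi\varphi^*)^\Gamma=G_0+G_+-G_-$, where the three matrices are positive semidefinite, $\Tr G_0=1$, and $G_\pm$ have eigenvalues $\hat x_k$ and zeros. Von Neumann's trace inequality and Lemma \ref{seq} give $0\le\Tr XG_\pm\le1$. Hence
\[
\|X^\Gamma\|\le1+K/m .
\]

Let $W$ be block positive of trace $1$. We may assume that it is as in Lemma \ref{wit}. Put
\[
H=\{i: y_i^2>m^{-1/2}\},\qquad h=\sum_{i\in H}y_i^2 ,
\]
so that $|H|\le\sqrt m$. Let $W'$ be obtained from $W$ by replacing $W_{ij}$ with zero whenever $i\in H$ or $j\in H$. It is block positive with trace $1-h$. By Lemma \ref{wit}(a),
\[
\|W-W'\|_1\le2\sum_{i\in H}y_i\sum_{j=1}^my_j\le2m^{3/4}.
\]
Using $\|X\|\le K/m$ for $W-W'$, and Lemma \ref{gauss} for $W'$ and $X/(1+K/m)$, we get
\[
\Tr XW\ge-(1-h)-O(m^{-1/4}).
\]
By Lemma \ref{wit}(b),
\[
2\langle\psi,W\psi\rangle\ge-(y_1^2+y_2^2)\ge-h-2m^{-1/2}.
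\]
The two perturbations thus draw on complementary parts of the trace of $W$. Adding the estimates gives $\Tr(I+T)W\ge\varepsilon-O(m^{-1/4})$, which is positive for large $m$. So $I+T$ is separable.

The number $\Tr T^2$ is $O(1)$ and at least $(1-\varepsilon)^2(8-\varepsilon)$. The rank of $T$ is at most $2\varepsilon d$, so $(\Tr T)^2\le2\varepsilon d\Tr T^2$. By \eqref{gdef},
\[
\gs\ge\frac{d\Tr T^2-(\Tr T)^2}{d+2\Tr T+\Tr T^2}\ge(1-2\varepsilon)(1-\varepsilon)^2(8-\varepsilon)-o(1).
\]
Since $\varepsilon$ was arbitrary, $\gs\ge8-o(1)$. The second assertion follows from this, \eqref{low}, and Theorem \ref{upper}.
\end{proof}

\subsection{Consequences for the General Case}

Theorems \ref{main} and \ref{general} together determine $\gs$ and $\gp$ to within $o(1)$ as $m\to\infty$, uniformly in $n\ge m$. In particular $\gp-\gs\to0$.

The squared Hilbert--Schmidt distance from a state to $I/d$ is $g/(d(d-g))$. So for $m\le n\le4m$, the smallest ball about $I/d$ that contains all AS states has radius $(2\sqrt2+o(1))/d$. This is asymptotically $2\sqrt2$ times the radius of the largest ball of AS states, found by Gurvits and Barnum \cite{GB}.

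Outside the ranges of Theorem \ref{main} our answer is only asymptotic. In particular, we do not obtain the exact maximum for a given square system with $m\ge42$, and we do not prove that $\gs=\gp$ there.

\end{document}
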